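\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Fixed point free Lipschitz involutions below the Hilbert space threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} A $k$-Lipschitz involution of a closed and convex subset of a Banach space has a fixed point if $k<2$, by a theorem of Goebel. In Hilbert space, by a theorem of Koter, the condition $k<\sqrt{\pi^2-3}$ suffices. We construct a bounded, closed and convex subset of a Banach space with a $\frac{23}{9}$-Lipschitz involution which does not even have approximate fixed points. Since $\frac{23}{9}<\sqrt{\pi^2-3}$, the fixed point threshold for involutions in general Banach spaces is strictly smaller than the one in Hilbert space. The construction removes the fixed points of a non-affine isometry, the inversion of increasing functions, at a controlled cost in the Lipschitz constant. The same method shows that the threshold for mappings of period $n$ exceeds one by a quantity of exact order $1/n$.
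\end{abstract}

\section{Introduction}

Which conditions can replace compactness in Schauder's fixed point theorem is one of the basic questions of metric fixed point theory. Recall that a self-mapping $T$ of a subset $C$ of a Banach space is \emph{$k$-Lipschitz} if
\[
  \|Tx-Ty\|\leq k\|x-y\|
\]
for all $x,y\in C$. A Lipschitz condition alone is not enough. P.~K.~Lin and Y.~Sternfeld proved in~\cite{LS} that every noncompact, bounded, closed and convex set admits a Lipschitz self-mapping whose \emph{minimal displacement}
\[
  d(T):=\inf\{\|Tx-x\|\colon x\in C\}
\]
is positive. Periodicity alone is not enough either. We call $T$ \emph{$n$-periodic} if $T^n=\id$, and an \emph{involution} if $T^2=\id$. In~\cite{Klee}, V.~Klee constructed periodic homeomorphisms of infinite dimensional Hilbert space without fixed points.

The two conditions together do yield fixed points. K.~Goebel showed in~\cite{Goebel70}, see also~\cite{GZ}, that a $k$-Lipschitz involution of a nonempty, closed and convex subset of an arbitrary Banach space has a fixed point whenever $k<2$. This leads to the constants
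\[
  \gamma_n:=\inf\{k\colon \text{there is a fixed point free $n$-periodic $k$-Lipschitz $T\colon C\to C$}\},
\]
where $C$ ranges over the nonempty, closed and convex subsets of all Banach spaces and $\inf\emptyset=\infty$. We write $\gamma_n^H$ for the corresponding constant when only Hilbert spaces are admitted. In this notation Goebel's theorem reads $\gamma_2\geq2$. In~\cite{Koter}, M.~Koter obtained the better estimate
\[
  \gamma_2^H\geq\sqrt{\pi^2-3}=2.6209\ldots
\]
for Hilbert spaces. Lower bounds for larger periods were given by W.~A.~Kirk in~\cite{Kirk}, by J.~G\'ornicki and K.~Pupka in~\cite{GP} and, for Hilbert spaces, by V.~P\'erez Garc\'ia and H.~Fetter Nathansky in~\cite{PF}.

In~\cite{GKo}, Goebel and Koter placed these results in a wider framework. For $0\leq a<n$, a mapping is called \emph{$(a,n)$-rotative} if $\|T^nx-x\|\leq a\|Tx-x\|$ for all $x\in C$. Replacing periodic mappings by rotative ones in the above definition gives constants $\gamma_n(a)>1$ with $\gamma_n(0)=\gamma_n$. Much less is known about upper bounds than about lower bounds. An example in $\mathcal{C}([0,1])$ shows that $\gamma_2(a)\leq 1/(a-1)$ for $1<a<2$, but this gives no information for $a\leq1$. For the problem of estimating these constants, including the question of their finiteness, see~\cite[Chapter~17]{GK}, \cite{Gornicki} and~\cite{KK}. In particular, these results do not tell us whether the gap between the theorems of Goebel and Koter is due to the geometry of the space or only to the method of proof.

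In this article we show that Koter's theorem fails in general Banach spaces. More precisely, we prove that
\[
  \gamma_2\leq\frac{23}{9}=2.555\ldots<\gamma_2^H.
\]
Our example is defined on a bounded set and has positive minimal displacement. We also show that $\gamma_n-1$ is of exact order $1/n$. We are not aware of any published upper bound for the constants $\gamma_n$. Their exact values are not determined here.

The proof has two parts. The first is a general construction which turns a periodic mapping with fixed points into one without. It combines two devices familiar from the minimal displacement and optimal retraction problems: cutting an $L^1$-function at a point which depends on the function, and a shift in $c_0$ which propagates the value one; see~\cite{Goebel73} and~\cite[Chapters~20 and~21]{GK}. For affine involutions this construction cannot give a constant below three. In the second part we therefore apply it to the mapping $f\mapsto f^{-1}$ on increasing functions. This is a known example of a non-affine isometry of a convex subset of $L^1$; see G.~Basso and B.~Miesch~\cite[Example~4.4]{BM}. The idea of that example goes back to G.~Schechtman. Our main estimate is a bound on the displacement vectors of this isometry in a suitable equivalent norm. The norms in both parts are adapted to the mapping, in the spirit of the norms of G.-C.~Rota and G.~Strang for families of linear operators~\cite{RS}.

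\section{Preliminaries and Notation}

All Banach spaces are real. We set $I:=[0,1]$ and write $|A|$ for the Lebesgue measure of a subset $A$ of $I$ or of $I^2$. The norm of $L^1:=L^1(I)$ is denoted by $\|\cdot\|_1$, and real numbers are identified with constant functions. We use the functions
\[
  \iota\colon I\to I,\quad x\mapsto x,\qquad\text{and}\qquad \kappa\colon\mathbb{R}\to I,\quad t\mapsto\min\{1,\max\{0,t\}\}.
\]

\subsection{Reducing the displacement}

Lower bounds for $\gamma_n$ are usually obtained from the following standard observation.

\begin{lemma}\label{lem:iteration}
Let $C$ be a nonempty closed subset of a Banach space and let $T\colon C\to C$ be continuous. Assume that there are $\beta\in(0,1)$ and $M>0$ such that for every $x\in C$ there is a $z\in C$ with
\[
  \|Tz-z\|\leq\beta\|Tx-x\|\qquad\text{and}\qquad\|z-x\|\leq M\|Tx-x\|.
\]
Then $T$ has a fixed point.
\end{lemma}

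\begin{proof}
Repeated use of the assumption gives a sequence with $\|Tx_j-x_j\|\leq\beta^j\|Tx_0-x_0\|$ and $\|x_{j+1}-x_j\|\leq M\beta^j\|Tx_0-x_0\|$. It is a Cauchy sequence and its limit is fixed by $T$.
\end{proof}

Since we compare our example with Koter's theorem, we recall its short proof.

\begin{proposition}[Koter~\cite{Koter}]\label{prop:Koter}
Let $C$ be a nonempty, closed and convex subset of a Hilbert space. Every $k$-Lipschitz involution $T\colon C\to C$ with $k<\sqrt{\pi^2-3}$ has a fixed point.
\end{proposition}

\begin{proof}
Given $x\in C$, set $v:=Tx-x$, $y(t):=T(x+tv)$ and $w(t):=y(t)-(x+tv)$ for $t\in I$. The curve $y$ is Lipschitz, $\|y'\|\leq k\|v\|$ almost everywhere and $\int_0^1y'=-v$. Hence
\[
  \int_0^1\|w'\|^2=\int_0^1\|y'-v\|^2\leq(k^2+3)\|v\|^2 .
\]
Let $r:=\min_t\|w(t)\|$. The curve $w$ joins $v$ to $-v$, so its nearest point projection onto the closed ball of radius $r$ about the origin joins two antipodal points within the sphere of radius $r$. As this projection is nonexpansive, the length of $w$ is at least $\pi r$. Therefore $r\leq\pi^{-1}\sqrt{k^2+3}\,\|v\|$, and Lemma~\ref{lem:iteration} applies with $M=1$.
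\end{proof}

\subsection{Inversion of increasing functions}

We denote by $\mathcal{E}\subset L^1$ the set of classes of increasing functions $f\colon I\to I$, where increasing is meant in the weak sense. This set is bounded, closed and convex. In pointwise statements we always use an increasing representative. The \emph{generalised inverse} and the \emph{subgraph} of $f$ are
\[
  f^*(y):=|\{x\in I\colon f(x)\leq y\}|\qquad\text{and}\qquad D_f:=\{(x,y)\in I^2\colon y<f(x)\}.
\]
Clearly $f^*\in\mathcal{E}$. Since $\{x\colon f(x)\leq y\}$ is an initial segment of $I$ of length $f^*(y)$, we have
\begin{equation}\label{eq:inverse}
  x<f^*(y)\;\Longrightarrow\;f(x)\leq y\qquad\text{and}\qquad x>f^*(y)\;\Longrightarrow\;f(x)>y .
\end{equation}
For homeomorphisms, the first assertion of the next lemma is contained in~\cite[Example~4.4]{BM}.

\begin{lemma}\label{lem:inversion}
Let $f,g\in\mathcal{E}$.
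\begin{enumerate}[(i)]
\item We have $f^{**}=f$ almost everywhere and $\|f^*-g^*\|_1=\|f-g\|_1$.
\item For every $c\in\mathbb{R}$ we have $\|f^*-\iota+c\|_1=\|f-\iota-c\|_1$.
\item For every $x\in I$, either $f(x)\leq x\leq f^*(x)$ or $f^*(x)\leq x<f(x)$. In particular, $\|f-\iota\|_1\leq\|f^*-f\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:inverse}, for every $(x,y)\in I^2$ outside the graph of $f^*$, which is a null set,
\begin{equation}\label{eq:transpose}
  (x,y)\in D_{f^*}\quad\Longleftrightarrow\quad(y,x)\notin D_f .
\end{equation}
Since $\|f-g\|_1$ is the measure of the symmetric difference of $D_f$ and $D_g$, this proves~(i).

For~(ii), set $\iota_c(x):=\kappa(x+c)$. Up to a null set, $D_{\iota_c}=\{(x,y)\in I^2\colon y<x+c\}$, so~\eqref{eq:transpose} gives $\iota_c^*=\iota_{-c}$ almost everywhere. As $f$ takes its values in $I$,
\[
  \|f-\iota-c\|_1=\|f-\iota_c\|_1+\int_0^1\dist(x+c,I)\,\mathrm{d}x .
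\]
If we replace $(f,c)$ by $(f^*,-c)$, the first summand is unchanged by~(i), and the second one is unchanged by the substitution $x\mapsto1-x$.

Finally, the set $\{s\colon f(s)\leq x\}$ contains $[0,x]$ if $f(x)\leq x$, and it is contained in $[0,x)$ if $f(x)>x$. This gives~(iii).
\end{proof}

\subsection{A family of sequence spaces}

For a Banach space $Y$, let $Z:=L^1(I;Y)$ be the space of Bochner integrable functions with its usual norm. Given $\theta\in(0,1)$, we denote by $X_\theta(Y)$ the space of all sequences $f=(f_j)_{j=1}^\infty$ in $Z$ with $\|f_j\|_Z\to0$, equipped with the norm
\[
  \|f\|_\theta:=\sup_{m\geq1}\sum_{j=1}^m\theta^{m-j}\|f_j\|_Z .
\]
The inequalities
\begin{equation}\label{eq:equivalent}
  \sup_j\|f_j\|_Z\leq\|f\|_\theta\leq\frac{1}{1-\theta}\sup_j\|f_j\|_Z
\end{equation}
show that $X_\theta(Y)$ is a Banach space isomorphic to $c_0(Z)$.

\section{Does Koter's theorem hold in every Banach space?}

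Our main result answers this question in the negative.

\begin{theorem}\label{thm:main}
There are a Banach space isomorphic to $c_0(L^1)$, a nonempty, bounded, closed and convex subset $C$ of this space and a $\frac{23}{9}$-Lipschitz involution $T\colon C\to C$ with $d(T)>0$.
\end{theorem}

\begin{corollary}\label{cor:gap}
We have
\[
  2\leq\gamma_2\leq\frac{23}{9}<\sqrt{\pi^2-3}\leq\gamma_2^H .
\]
Moreover, some nonempty, bounded, closed and convex subset of $\mathcal{C}([0,1])$, with the supremum norm, admits a $\frac{23}{9}$-Lipschitz involution with positive minimal displacement.
\end{corollary}

\begin{proof}
The first inequality is Goebel's theorem, the second one follows from Theorem~\ref{thm:main} and the last one is Proposition~\ref{prop:Koter}. The third one holds because $(23/9)^2<6.6<\pi^2-3$. The space in Theorem~\ref{thm:main} is separable, so by the Banach--Mazur theorem it is linearly isometric to a closed subspace of $\mathcal{C}([0,1])$.
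\end{proof}

Theorem~\ref{thm:main} rests on the following general statement. Its input is a periodic mapping $\sigma$, which may have fixed points, and an invariant function $p$ which separates the origin from them.

\begin{theorem}\label{thm:transfer}
Let $n\geq2$ and $k\geq1$. Let $E$ be a bounded, closed and convex subset of a Banach space $Y$ with $0\in E$, and let $\sigma\colon E\to E$ be $n$-periodic. Assume that $p\colon E\to\mathbb{R}$ satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $p(\sigma x)=p(x)$ for all $x\in E$.
\item[(C2)] For all $x,y\in E$,
\[
  \max\{\|x-y\|_Y,\|\sigma x-\sigma y\|_Y\}+|p(x)-p(y)|\leq k\|x-y\|_Y .
\]
\item[(C3)] There is a $K>0$ such that $p(x)\leq K\|\sigma x-x\|_Y$ for all $x\in E$.
\item[(C4)] $\Delta:=\sup\{\|\sigma x-x\|_Y\colon x\in E\}<p(0)$.
\end{enumerate}
Then there are a $\theta\in(0,1)$, a nonempty, bounded, closed and convex set $C\subset X_\theta(Y)$ and an $n$-periodic $k$-Lipschitz mapping $T\colon C\to C$ with $d(T)>0$.
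\end{theorem}

\begin{remark}
If $\sigma$ is an affine involution, then these conditions force $k>3$. Indeed, in this case $x:=\frac12\sigma(0)$ is a fixed point, so $p(x)\leq0$ by~(C3), while $p(0)>2\|x\|_Y$ by~(C4). Condition~(C2) for the points $x$ and $0$ now gives $3\|x\|_Y<k\|x\|_Y$. Inversion behaves differently: it interchanges the constant functions $0$ and $1$, but it does not fix their midpoint.
\end{remark}

We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:transfer} and deduce Theorem~\ref{thm:main} from it in Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

By~(C4) we have $p(0)>0$, and hence $\Delta>0$ by~(C3). We fix a number $R$ with $\Delta<R<p(0)$ and set $\theta:=\Delta/R$. Let
\[
  C:=\{f\in X_\theta(Y)\colon f_j(s)\in E\text{ for all $j$ and almost all $s\in I$}\}.
\]
This set is convex and contains the origin. It is bounded by~\eqref{eq:equivalent}. It is closed because every convergent sequence in $Z$ has a subsequence which converges almost everywhere.

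By~(C2), both $\sigma$ and $p$ are Lipschitz. Thus $\sigma\circ f_j$ and $p\circ f_j$ are strongly measurable and essentially bounded for $f\in C$. We define the \emph{cut points} of $f\in C$ by
\[
  t_1(f):=1,\qquad t_{j+1}(f):=\kappa\left(\frac1R\Big(p(0)-\int_0^1p(f_j(s))\,\mathrm{d}s\Big)\right)\quad\text{for }j\geq1,
\]
and we set
\[
  (Tf)_j(s):=
  \begin{cases}
    \sigma(f_j(s))&\text{for }s<t_j(f),\\
    f_j(s)&\text{for }s\geq t_j(f).
  \end{cases}
\]
Since $\kappa$ is nonexpansive, for $f,g\in C$ and $j\geq1$ we have
\begin{equation}\label{eq:cuts}
  |t_{j+1}(f)-t_{j+1}(g)|\leq\frac1R\int_0^1|p(f_j(s))-p(g_j(s))|\,\mathrm{d}s .
\end{equation}
The next three lemmas together prove the theorem.

\begin{lemma}\label{lem:periodic}
For every $f\in C$ we have $\lim_{j\to\infty}t_j(f)=0$, $Tf\in C$ and $T^nf=f$.
\end{lemma}

\begin{proof}
As $t_{j+1}(0)=0$, inequality~\eqref{eq:cuts} and~(C2) give $t_{j+1}(f)\leq\frac kR\|f_j\|_Z$, which tends to zero. Moreover, $\|(Tf)_j-f_j\|_Z\leq\Delta\,t_j(f)$. Hence $Tf$ belongs to $X_\theta(Y)$, and therefore to $C$. By~(C1), the sequences $f$ and $Tf$ have the same cut points. It follows that $(T^nf)_j(s)$ equals $\sigma^n(f_j(s))$ for $s<t_j(f)$ and $f_j(s)$ otherwise, that is, $T^nf=f$.
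\end{proof}

\begin{lemma}
The mapping $T$ is $k$-Lipschitz.
\end{lemma}

\begin{proof}
Let $f,g\in C$. We set $b_0:=0$ and, for $j\geq1$,
\begin{align*}
  a_j&:=\int_0^1\max\{\|f_j(s)-g_j(s)\|_Y,\|\sigma(f_j(s))-\sigma(g_j(s))\|_Y\}\,\mathrm{d}s,\\
  b_j&:=\int_0^1|p(f_j(s))-p(g_j(s))|\,\mathrm{d}s .
\end{align*}
Integrating~(C2) yields $a_j+b_j\leq k\|f_j-g_j\|_Z$.

If $s$ does not lie between $t_j(f)$ and $t_j(g)$, then $\sigma$ is applied to both $f_j(s)$ and $g_j(s)$ or to neither of them. In this case $\|(Tf)_j(s)-(Tg)_j(s)\|_Y$ is at most the integrand of $a_j$. If $\sigma$ is applied to exactly one of them, this distance is at most $\|f_j(s)-g_j(s)\|_Y+\Delta$. Using~\eqref{eq:cuts} and $t_1(f)=t_1(g)$, we obtain
\[
  \|(Tf)_j-(Tg)_j\|_Z\leq a_j+\Delta|t_j(f)-t_j(g)|\leq a_j+\theta b_{j-1}.
\]
Consequently, for every $m\geq1$,
\begin{align*}
  \sum_{j=1}^m\theta^{m-j}\|(Tf)_j-(Tg)_j\|_Z
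  &\leq\sum_{j=1}^m\theta^{m-j}a_j+\sum_{j=1}^{m-1}\theta^{m-j}b_j\\
  &\leq k\sum_{j=1}^m\theta^{m-j}\|f_j-g_j\|_Z\leq k\|f-g\|_\theta .
\end{align*}
It remains to take the supremum over $m$.
\end{proof}

\begin{lemma}
We have $d(T)\geq(p(0)-R)/K>0$.
\end{lemma}

\begin{proof}
Let $f\in C$. Since $t_1(f)=1$ and the cut points tend to zero by Lemma~\ref{lem:periodic}, there is a $j$ with $t_j(f)=1$ and $t_{j+1}(f)<1$. The latter inequality means that $\int_0^1p(f_j(s))\,\mathrm{d}s>p(0)-R$. Using~\eqref{eq:equivalent}, the equality $t_j(f)=1$ and~(C3), we conclude that
\[
  \|Tf-f\|_\theta\geq\int_0^1\|\sigma(f_j(s))-f_j(s)\|_Y\,\mathrm{d}s
  \geq\frac1K\int_0^1p(f_j(s))\,\mathrm{d}s>\frac{p(0)-R}{K}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We apply Theorem~\ref{thm:transfer} to the set $\mathcal{E}$ and the involution $\sigma f:=f^*$. To this end we renorm $L^1$ in such a way that the displacement of the origin, which is the constant function one, becomes short. We fix the constants
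\[
  k:=\frac{23}{9},\qquad\alpha:=\frac{9}{14},\qquad b:=\frac38,
\]
and note that $1+\alpha=k\alpha$. The formula
\[
  q(h):=\inf_{c\in\mathbb{R}}\left(\frac{|c|}{4}+\|h-c\|_1\right)
\]
defines a seminorm on $L^1$ with $q(h)\leq\|h\|_1$. Let $Y$ be the space $L^1$ with the norm
\[
  \|h\|_Y:=\alpha\|h\|_1+q(h).
\]
It is equivalent to the usual norm, since
\begin{equation}\label{eq:Ynorm}
  \alpha\|h\|_1\leq\|h\|_Y\leq(1+\alpha)\|h\|_1=k\alpha\|h\|_1 .
\end{equation}
Finally, for $f\in\mathcal{E}$ we set
\[
  p(f):=k\,q(f-\iota).
\]

\begin{lemma}\label{lem:conditions}
Conditions (C1), (C2) and (C3) are satisfied, and $p(0)=\frac{529}{576}$.
\end{lemma}

\begin{proof}
Condition~(C1) follows from Lemma~\ref{lem:inversion}(ii) by replacing $c$ with $-c$ in the infimum which defines $q$.

Let $f,g\in\mathcal{E}$. By~\eqref{eq:Ynorm} and Lemma~\ref{lem:inversion}(i), both $\|f-g\|_Y$ and $\|f^*-g^*\|_Y$ are at most $k\alpha\|f-g\|_1$. Since $q$ is a seminorm, we also have $|p(f)-p(g)|\leq k\,q(f-g)$. The sum of these two bounds is $k\|f-g\|_Y$, which proves~(C2).

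By Lemma~\ref{lem:inversion}(iii) and~\eqref{eq:Ynorm},
\[
  p(f)\leq k\|f-\iota\|_1\leq k\|f^*-f\|_1\leq\frac k\alpha\|f^*-f\|_Y,
\]
so (C3) holds.

The function $c\mapsto|c|/4+\|\iota-c\|_1$ is convex on $\mathbb{R}$ and equals $c^2-\frac34c+\frac12$ on $I$. Hence it attains its minimum $\frac{23}{64}$ at $c=\frac38$, and $p(0)=k\,q(\iota)=\frac{23}{9}\cdot\frac{23}{64}=\frac{529}{576}$.
\end{proof}

It remains to verify~(C4). We first show that the positive and the negative part of a displacement vector are controlled by the measures of their supports. As usual, $w_\pm:=\max\{\pm w,0\}$.

\begin{lemma}\label{lem:parts}
Let $f\in\mathcal{E}$ and $w:=f^*-f$. Then
\[
  \int_0^1w_-\leq|\{w<0\}|^2\qquad\text{and}\qquad\int_0^1w_+\leq|\{w>0\}|^2 .
\]
\end{lemma}

\begin{proof}
Consider the set $G:=\{(x,y)\in D_f\colon(y,x)\in D_f\}$. For fixed $x$, we have $(x,y)\in G$ if and only if $y<f(x)$ and $f(y)>x$. By~\eqref{eq:inverse}, the set of these $y$ has measure $\max\{f(x)-f^*(x),0\}=w_-(x)$. Thus $|G|=\int_0^1w_-$ and, up to a null set, $G\subset\{w<0\}\times I$. Since $G$ is symmetric about the diagonal, it is contained in $\{w<0\}\times\{w<0\}$ up to a null set. This proves the first inequality. The second one follows by applying the first one to $f^*$, because $f^{**}-f^*=-w$ almost everywhere.
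\end{proof}

The following estimate is the main step of the proof.

\begin{lemma}\label{lem:displacement}
For every $f\in\mathcal{E}$ we have $\|f^*-f\|_Y\leq\frac{235}{256}$.
\end{lemma}

\begin{proof}
Set $w:=f^*-f$ and $N:=\{w<0\}$. Suppose first that both $N$ and $\{w>0\}$ have measure greater than $b$. Then $b<|N|<1-b$, and Lemma~\ref{lem:parts} gives
\[
  \|w\|_1\leq|N|^2+(1-|N|)^2\leq b^2+(1-b)^2=\frac{17}{32}.
\]
By~\eqref{eq:Ynorm}, it follows that $\|w\|_Y\leq\frac{23}{14}\cdot\frac{17}{32}=\frac{391}{448}<\frac{235}{256}$.

In the remaining case we may assume, after replacing $f$ by $f^*$ if necessary, that $|N|\leq b$. Let
\[
  c:=\inf\{t\geq0\colon|\{w\leq t\}|\geq b\}.
\]
Then $|\{w<c\}|\leq b\leq|\{w\leq c\}|$, so there is a measurable set $B$ with
\[
  N\subset\{w<c\}\subset B\subset\{w\leq c\}\qquad\text{and}\qquad|B|=b .
\]
We write $B':=I\setminus B$. Since $\frac14+b-(1-b)=0$, we have
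\[
  q(w)\leq\frac c4+\int_B(c-w)+\int_{B'}(w-c)=\int_Iw-2\int_Bw .
\]
Moreover, $\|w\|_1=\int_Iw+2\int_Iw_-\leq\int_Iw+2|N|^2$ by Lemma~\ref{lem:parts}. Hence
\begin{equation}\label{eq:first}
  \|w\|_Y\leq(1+\alpha)\int_Iw-2\int_Bw+2\alpha|N|^2 .
\end{equation}

Next we express the integrals in terms of the subgraph $D:=D_f$. We have $f(x)=|\{y\colon(x,y)\in D\}|$ and $f^*(y)=1-|\{x\colon(x,y)\in D\}|$. Therefore, for every measurable $A\subset I$,
\[
  \int_Aw=|A|-|D\cap(A\times I)|-|D\cap(I\times A)| .
\]
With the notation
\[
  d_1:=|D\cap(B\times B')|+|D\cap(B'\times B)|\qquad\text{and}\qquad d_2:=|D\cap(B\times B)|,
\]
this gives $\int_Iw=1-2|D|\leq1-2d_1-2d_2$ and $\int_Bw=b-d_1-2d_2$. Inserting these into~\eqref{eq:first}, we arrive at
\begin{equation}\label{eq:second}
  \|w\|_Y\leq1+\alpha-2b+2(1-\alpha)d_2+2\alpha|N|^2-2\alpha d_1 .
\end{equation}

We now use the monotonicity of $f$ to bound $d_2$ and $|N|^2$ in terms of $d_1$. For $z\in B'$ let
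\[
  U_z:=\{x\in B\colon(x,z)\in D\}\qquad\text{and}\qquad V_z:=\{y\in B\colon(z,y)\in D\}.
\]
By Fubini's theorem, $\int_{B'}(|U_z|+|V_z|)\,\mathrm{d}z=d_1$. Thus we can fix a point $z\in B'$ for which $\mu:=|U_z|+|V_z|$ satisfies
\begin{equation}\label{eq:d1}
  (1-b)\mu\leq d_1 .
\end{equation}
Let $(x,y)\in D\cap(B\times B)$. If $z\leq y$, then $z<f(x)$ and so $x\in U_z$. If $x\leq z$, then $y<f(x)\leq f(z)$ and so $y\in V_z$. Hence every such pair satisfies
\begin{equation}\label{eq:alternatives}
  x\in U_z\qquad\text{or}\qquad y\in V_z\qquad\text{or}\qquad y<z<x .
\end{equation}
The pairs in $B\times B$ with $y<z<x$ form a set of measure $|B\cap[0,z)|\cdot|B\cap(z,1]|\leq b^2/4$. It follows that
\begin{equation}\label{eq:d2}
  d_2\leq b\mu+\frac{b^2}{4}.
\end{equation}
If $x\in N$, then $x\in B$, and $x<f(x)$ by Lemma~\ref{lem:inversion}(iii). Hence~\eqref{eq:alternatives} applies to the pair $(x,x)$ and shows that $x\in U_z\cup V_z$. Therefore $|N|\leq\mu$ and, since $|N|\leq b$,
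\begin{equation}\label{eq:N}
  |N|^2\leq b\mu .
\end{equation}
Substituting~\eqref{eq:d1}, \eqref{eq:d2} and~\eqref{eq:N} into~\eqref{eq:second} yields
\[
  \|w\|_Y\leq1+\alpha-2b+\frac{(1-\alpha)b^2}{2}+2\mu\big(b-\alpha(1-b)\big).
\]
The last summand is not positive, because $b=\frac{42}{112}<\frac{45}{112}=\alpha(1-b)$. We conclude that
\[
  \|w\|_Y\leq\frac{25}{28}+\frac{45}{1792}=\frac{235}{256}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\mathcal{E}\subset Y$ is bounded, closed and convex and contains the origin, and $\sigma$ is an involution of $\mathcal{E}$ by Lemma~\ref{lem:inversion}(i). Conditions (C1)--(C3) hold with $k=\frac{23}{9}$ by Lemma~\ref{lem:conditions}. Lemmas~\ref{lem:conditions} and~\ref{lem:displacement} give
\[
  \Delta\leq\frac{235}{256}=\frac{2115}{2304}<\frac{2116}{2304}=\frac{529}{576}=p(0),
\]
which is~(C4). Theorem~\ref{thm:transfer} now provides the required set and involution in $X_\theta(Y)$. This space is isomorphic to $c_0(L^1(I;L^1))=c_0(L^1(I^2))$, and hence to $c_0(L^1)$.
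\end{proof}

\section{Some extensions}

\subsection{Mappings of larger period}

For large periods, affine mappings $\sigma$ in Theorem~\ref{thm:transfer} already give the correct order of $\gamma_n-1$.

\begin{theorem}\label{thm:period}
For every $n\geq3$ we have
\[
  2^{1/n}\leq\gamma_n\leq1+\frac{n}{\lfloor n^2/4\rfloor}.
\]
In particular,
\[
  \log2\leq\liminf_{n\to\infty}n(\gamma_n-1)\leq\limsup_{n\to\infty}n(\gamma_n-1)\leq4 .
\]
\end{theorem}

The new part of this theorem is the upper bound. The lower bound is obtained by the implicit iteration used by Goebel and Koter in~\cite{GKo}. We include it because it is explicit in $n$; for small $n$ the bounds of~\cite{GP} are better. Both proofs use the identity
\begin{equation}\label{eq:cycle}
  \sum_{j=0}^{n-1}\min\{j,n-j\}=\lfloor n^2/4\rfloor .
\end{equation}

\begin{lemma}\label{lem:upper}
Let $k>1+n/\lfloor n^2/4\rfloor$. There is an $n$-periodic $k$-Lipschitz self-mapping $T$ of a nonempty, bounded, closed and convex subset of a Banach space with $d(T)>0$.
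\end{lemma}

\begin{proof}
Let $Y$ be $\mathbb{R}^n$ with the maximum norm and with coordinates indexed by $0,\ldots,n-1$. Let $S$ be the cyclic shift of the coordinates. Set $m:=\lfloor n^2/4\rfloor/n$ and define $u\in Y$ by $u(j):=\min\{j,n-j\}-m$. Then $\|u\|_Y\geq m$ and $\|Su-u\|_Y\leq1$, and by~\eqref{eq:cycle} the coordinates of $u$ add up to zero. We set
\[
  E:=\conv\{u,Su,\ldots,S^{n-1}u\}-u,\qquad\sigma x:=S(x+u)-u,\qquad p(x):=(k-1)\|x+u\|_Y .
\]
Since $S$ is an $n$-periodic linear isometry, $\sigma$ is an $n$-periodic self-mapping of $E$, and (C1) and~(C2) hold. For $x\in E$, the vector $y:=x+u$ satisfies $\sum_{i=0}^{n-1}S^iy=0$. Hence
\[
  \|y\|_Y\leq\frac1n\sum_{i=0}^{n-1}\|y-S^iy\|_Y\leq n\|Sy-y\|_Y=n\|\sigma x-x\|_Y,
\]
which gives~(C3). By convexity, $\Delta\leq1<(k-1)m\leq p(0)$, so (C4) holds as well and Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{lemma}\label{lem:lower}
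Let $k:=2^{1/n}$. Every $n$-periodic $k$-Lipschitz self-mapping $T$ of a nonempty, closed and convex subset $C$ of a Banach space has a fixed point.
\end{lemma}

\begin{proof}
Given $x\in C$, we set $x_i:=T^ix$ and
\[
  \bar{x}:=\frac1n\sum_{i=0}^{n-1}x_i,\qquad
  \varphi(y):=\frac1n\sum_{i=0}^{n-1}\|y-x_i\|,\qquad
  \ell:=\sum_{i=0}^{n-1}\|x_{i+1}-x_i\| .
\]
The function $\varphi$ is convex and $\|y-\bar{x}\|\leq\varphi(y)$. Since $x_n=x_0$, it also satisfies $\varphi(Ty)\leq k\varphi(y)$ for $y\in C$. The triangle inequality gives $\sum_{i=0}^{n-1}\|x_{i+j}-x_i\|\leq\min\{j,n-j\}\,\ell$ for $0\leq j<n$. Together with~\eqref{eq:cycle} and $k^n=2$, this implies that
\[
  \varphi(\bar{x})\leq\frac1{n^2}\sum_{i,j=0}^{n-1}\|x_{i+j}-x_i\|\leq\frac\ell4
  \leq\frac{k^n-1}{4(k-1)}\|Tx-x\|=\frac{\|Tx-x\|}{4(k-1)} .
\]
Let $\lambda:=2/k-1\in(0,1)$. Since $\lambda k=2-k<1$, Banach's fixed point theorem provides a $z\in C$ with $z=(1-\lambda)\bar{x}+\lambda Tz$. From $\varphi(z)\leq(1-\lambda)\varphi(\bar{x})+\lambda k\varphi(z)$ we obtain $\varphi(z)\leq\frac2k\varphi(\bar{x})$. Therefore
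\[
  \|Tz-z\|=(1-\lambda)\|Tz-\bar{x}\|\leq(1-\lambda)k\varphi(z)\leq\frac{4(k-1)}{k}\varphi(\bar{x})\leq\frac1k\|Tx-x\| .
\]
As $\|z-x\|\leq n\varphi(z)\leq\frac{n}{2k(k-1)}\|Tx-x\|$, Lemma~\ref{lem:iteration} yields a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
The two bounds are Lemmas~\ref{lem:lower} and~\ref{lem:upper}. The last assertion follows since $n(2^{1/n}-1)\to\log2$ and $n^2/\lfloor n^2/4\rfloor\to4$.
\end{proof}

\subsection{On rotative mappings}

An $n$-periodic mapping is $(a,n)$-rotative for every $a\in[0,n)$. Theorems~\ref{thm:main} and~\ref{thm:period} therefore bound the functions of Goebel and Koter on their whole domains.

\begin{corollary}
We have $\gamma_2(a)\leq\frac{23}{9}$ for all $a\in[0,2)$, and $\gamma_n(a)\leq1+n/\lfloor n^2/4\rfloor$ for all $n\geq3$ and $a\in[0,n)$.
\end{corollary}

For $n=2$ this covers the range $0\leq a\leq1$, and it improves the bound $1/(a-1)$ for $1<a<\frac{32}{23}$.

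\begin{remark}
We do not claim that the constant $\frac{23}{9}$ is optimal. The exact value of $\gamma_2$ remains open, as does the question of whether $n(\gamma_n-1)$ converges. Theorem~\ref{thm:transfer} shows that a further improvement of the upper bounds does not require a new fixed point free mapping. It suffices to find a periodic mapping, possibly on a compact convex set, and a function $p$ which satisfy (C1)--(C4) with a smaller constant.
\end{remark}

\end{document}
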